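\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fpt}{fpt}

\title{Hyperplane covers and thin simplices via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
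A lattice simplex is thin exactly when its linear code is covered by the coordinate hyperplanes. We determine, up to a factor of $2$, how small such covers can be over a prime field. An irredundant cover of $\F_p^n$ by affine hyperplanes whose normals span has at least $(p+1)(n+1)/4$ members, and $p(n+1)/2$ suffice. The previous lower bound had order $n\log p$. We deduce a corresponding bound for coset covers of all finite abelian groups, and with it a restriction on the volumes of thin simplices in every dimension. The proof uses logarithmic differential forms in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Thin simplices}
Let $\Delta\subseteq\R^d$ be a lattice simplex with vertices $v_0,\dots,v_d$. The finite abelian group
\[
\Lambda_\Delta\coloneqq\Bigl\{x\in(\R/\Z)^{d+1}\;:\;\sum_{i=0}^d x_i\,(v_i,1)\in\Z^{d+1}\Bigr\}
\]
has order equal to the normalized volume $\vol_\Z(\Delta)$. After clearing denominators it becomes a linear code. The local $h^*$-polynomial of $\Delta$ enumerates the elements of $\Lambda_\Delta$ that have no zero coordinate, and $\Delta$ is called \emph{thin} if there are none.

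Gel'fand, Kapranov and Zelevinsky \cite[11.4.B]{GKZ} asked for a classification of thin simplices and gave it for $d\le2$. Borger, Kretschmer and Nill \cite{BKN} treated $d=3$, and Kurylenko \cite{Kur} treated $d=4$. The starting point of \cite{Kur} is that $\Delta$ is thin if and only if the subgroups $\{x_i=0\}$ cover $\Lambda_\Delta$. A point count then shows that a thin code over $\F_p$ with no identically zero coordinate needs $d\ge p$. This count does not see the dimension of the code, and a description of thin simplices for general $d$ has to take that dimension into account.

\subsection{Irredundant covers}
A cover of a set is \emph{irredundant} if none of its members can be left out.

\begin{dfn}
For a prime $p$ and $n\ge1$, let $f_p(n)$ be the least size of an irredundant cover of $\F_p^n$ by affine hyperplanes whose normal vectors span $\F_p^n$.
\end{dfn}

The bounds $f_p(n)\ge p$ and $f_p(n)\ge n+1$ are easy. The difficulty is to obtain growth in both parameters at once. Szegedy \cite{Sze} showed that this problem governs several others. Among them are the Alon--Jaeger--Tarsi conjecture \cite{AT} and a question of Pyber \cite{Pyb} on coset covers of abelian groups, which goes back to Neumann \cite{Neu}. Building on \cite{NP}, Nagy, Pach and Tomon proved $f_p(n)=\Omega(n\log p/\log\log p)$ in \cite{NPT1}, and then
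\[
f_p(n)=\Omega(n\log p)
\]
in \cite{NPT2}; see also \cite{NPT3}. They conjecture that $\log p$ is the limit of their method. The known examples have size about $pn/2$. This leaves the following question.

\begin{question}
Does $f_p(n)$ have order $pn$, uniformly in $p$ and $n$?
\end{question}

\subsection{Main result}
We show that it does.

\begin{thm}\label{thm:main}
For every prime $p$ and every $n\ge1$,
\[
\frac{(p+1)(n+1)}{4}\;\le\; f_p(n)\;\le\;\frac{p(n+1)}{2}.
\]
\end{thm}

No bound of order $qn$ holds over all finite fields $\F_q$. For $q=p^e$, the fewer than $2q$ linear hyperplanes defined over $\F_p$ form an irredundant cover of $\F_q^{e+1}$. So a proof has to use the characteristic, and not only the size of the field. Theorem \ref{thm:main} comes from the following statement, in which the number of variables plays no role.

\begin{thm}\label{thm:poly}
Let $K$ be a field of characteristic $p>0$, let $\ell_1,\dots,\ell_N\in K[x_1,\dots,x_r]$ be non-zero linear forms, and let $e_1,\dots,e_N$ be positive integers. Suppose that every subspace $Y$ of linear forms satisfies
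\begin{equation}\label{eq:hyp}
\sum_{i\,:\,\ell_i\in Y}(e_i+1)<\frac{(p+1)(\dim Y+1)}{2}.
\end{equation}
Then $\ell_1^{e_1}\cdots\ell_N^{e_N}\notin(x_1^p,\dots,x_r^p)$.
\end{thm}

To state the consequences for groups, define a function $\lambda$ on the positive integers by
\[
\lambda(p)\coloneqq\max\Bigl\{1,\frac{p+1}{4}\Bigr\}\ \text{ for primes $p$},\qquad \lambda(mn)=\lambda(m)+\lambda(n).
\]

\begin{thm}\label{thm:groups}
Let a finite abelian group $G$ be covered irredundantly by cosets of subgroups $H_1,\dots,H_k$, and put $H=H_1\cap\dots\cap H_k$. Then
\[
k\ge 1+\lambda(|G:H|).
\]
In particular, $|G:H|\le3^{k-1}$.
\end{thm}

In the bound of \cite{NPT2} a prime factor $p$ of the index contributes only $\Omega(\log p)$, and the resulting estimate is $|G:H|\le 20^k$.

We return to simplices. Call $I\subseteq\{0,\dots,d\}$ a \emph{core} of $\Delta$ if every element of $\Lambda_\Delta$ has a zero coordinate in $I$, and $I$ is minimal with this property. Let $\Lambda_I$ be the projection of $\Lambda_\Delta$ to these coordinates. A simplex is thin if and only if it has a core, and the coordinates outside the core are irrelevant for this. So the groups $\Lambda_I$ are what one has to classify.

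\begin{thm}\label{thm:thin}
Let $\Delta$ be a thin $d$-simplex and let $I$ be a core of $\Delta$.
\begin{enumerate}[(a)]
\item We have $|I|\ge1+\lambda(|\Lambda_I|)$.
\item If $\Delta$ has lattice width at least $2$, then $\lambda(\vol_\Z(\Delta))\le d$. In particular, $\vol_\Z(\Delta)\le3^d$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:groups} and part (a) are optimal up to a factor of $2$ for every index that is a perfect square, see Example \ref{ex:sharp}. Part (b) is a quantitative form of the conjecture in \cite{Kur} that, in a given dimension, only finitely many thin simplices have width at least $2$.

Theorem \ref{thm:poly} also applies to matrix choosability in the sense of DeVos \cite{DeV}. For two invertible matrices over $\F_p$, with $p$ large, it was known that one can avoid $p^\alpha$ values in every coordinate, for any $\alpha<1/4$ \cite{NPT2}. Corollary \ref{cor:choose} allows $(p-3)/4$ values.

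\subsection{Method and questions}
We prove Theorem \ref{thm:poly} with a complex of logarithmic forms. Using the logarithmic de Rham complex to show that a polynomial lies outside $(x_1^p,\dots,x_r^p)$ is an idea of Hara \cite{Har} and of Mehta and Srinivas \cite{MS}. It leads to sharp results for a fixed polynomial and all sufficiently large $p$ \cite{HY}, but it relies on lifting the geometry modulo $p^2$ and on $p$ being large. For covers, $p$ is fixed, the dimension is arbitrary, and the arrangement need not lift. We replace the vanishing theorems by an elementary filtration and a count of degrees. For explicit bounds in two variables, see \cite{CGS}.

We do not determine the exact constant in Theorem \ref{thm:main}. For $p\le3$ the lower bound says no more than $f_p(n)\ge n+1$, and for $p=3$ Yu's theorem on additive bases \cite{Yu} gives a better one by duality. The examples, and Blokhuis's bound $3(p+1)/2$ for non-trivial blocking sets in the plane \cite{Blo}, point to the constant $1/2$. It would follow from a positive answer to the next question.

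\begin{question}
Does Theorem \ref{thm:poly} remain true if \eqref{eq:hyp} is replaced by the condition $\sum_{\ell_i\in Y}(e_i+1)\le p\dim Y$?
\end{question}

\subsection{Structure of the paper}
In Section \ref{sec:forms} we attach a complex of differential forms to a list of vectors and describe how it changes when one vector is added. Section \ref{sec:poly} bounds the cohomology of this complex and proves Theorem \ref{thm:poly}. In Section \ref{sec:covers} we pass from polynomials to hyperplane covers, then to abelian groups, and finally to simplices.

\section{Logarithmic forms}\label{sec:forms}

\subsection{Our setup}
Fix a field $K$ of characteristic $p>0$. For a finite-dimensional $K$-vector space $W$, let
\[
\Omega(W)\coloneqq\Sym(W)\otimes{\textstyle\bigwedge}(W)
\]
be the algebra of polynomial differential forms, with the exterior derivative $d$. We think of $W$ as a space of linear forms. A basis $x_1,\dots,x_r$ of $W$ gives a basis of $\Omega(W)$ consisting of the \emph{monomials}
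\[
x_1^{m_1}\cdots x_r^{m_r}\,dx_{j_1}\wedge\dots\wedge dx_{j_s},\qquad j_1<\dots<j_s.
\]
Such a monomial has \emph{degree} $s$ and \emph{weight} $m_1+\dots+m_r+s$. The differential raises the degree by one and preserves the weight. We write $\Omega(W)_k$ for the part of weight $k$.

Let $\iota$ be contraction with the Euler vector field, that is, the odd derivation with $\iota(\ell)=0$ and $\iota(d\ell)=\ell$ for $\ell\in W$. Then
\begin{equation}\label{eq:euler}
d\iota+\iota d=k\cdot\mathrm{id}\quad\text{on }\Omega(W)_k.
\end{equation}

For a subspace $X\subseteq W$, let $I_X$ be the ideal generated by all $\ell$ and $d\ell$ with $\ell\in X$. It is the kernel of $\Omega(W)\to\Omega(W/X)$, and its powers are stable under $d$ and $\iota$. Put
\[
\ord_X(\alpha)\coloneqq\sup\{k:\alpha\in I_X^k\}.
\]
Suppose that the basis of $W$ contains a basis of $X$. Then $I_X^k$ is spanned by the monomials with at least $k$ factors of the form $x_i$ or $dx_i$ with $x_i\in X$. This has two consequences. First, for $0\ne\ell\in W$,
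\begin{equation}\label{eq:ord}
\ord_X(\ell\alpha)=\begin{cases}\ord_X(\alpha)+1&\text{if }\ell\in X,\\ \ord_X(\alpha)&\text{if }\ell\notin X.\end{cases}
\end{equation}
Second, multiplication induces an isomorphism of complexes
\begin{equation}\label{eq:gr}
\Omega(X)_k\otimes\Omega(W/X)\;\simeq\; I_X^k/I_X^{k+1}.
\end{equation}
On the left, $\Sym(W)$ acts on the second factor through $\Sym(W/X)$.

\subsection{From vectors to complexes}
A \emph{list} in $W$ is a finite multiset $A$ of non-zero vectors. For a subspace $X$ we use the following notation:
\begin{itemize}
\item $n_X(A)$ is the number of members of $A$ in $X$, counted with multiplicity;
\item $A\setminus X$ is the list of members of $A$ that are not in $X$;
\item $A/X$ is the image of $A\setminus X$ in $W/X$.
\end{itemize}
We write $A+a$ for the list obtained by adding one copy of $a$.

\begin{dfn}
The \emph{logarithmic complex} of $A$ is
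\[
C(A)\coloneqq\bigcap_{X\subseteq W}I_X^{\,n_X(A)}\subseteq\Omega(W).
\]
\end{dfn}

This is an ideal and a subcomplex, graded by degree and by weight. It suffices to intersect over the subspaces spanned by members of $A$.

The next lemma is an analogue for differential forms of the Conca--Herzog decomposition of a product of linear ideals \cite{CH}. It identifies $C(A)$ with $\prod_{a\in A}a$ times the $\Omega(W)$-algebra generated by the forms $da/a$. Logarithmic forms of this kind appear in \cite{Dol}.

\begin{lem}\label{lem:product}
We have $C(A)=\prod_{a\in A}I_{\langle a\rangle}$. Consequently, for every subspace $X$ the map $\Omega(W)\to\Omega(W/X)$ sends $C(A\setminus X)$ onto $C(A/X)$.
\end{lem}

\begin{proof}
The product is contained in $C(A)$. We prove the other inclusion by induction on $|A|$, for all $W$ at once. The empty list is trivial.

Choose $\ell\in A$, and put $L=\langle\ell\rangle$, $m=n_L(A)$ and $A'=A\setminus L$. Fix a complement $W'$ of $L$ and identify it with $W/L$. Let $\alpha\in C(A)$. Since $\alpha\in I_L^m=(\ell^m,\ell^{m-1}d\ell)$, we can write
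\[
\alpha=\ell^m\alpha_0+\ell^{m-1}d\ell\wedge\alpha_1,\qquad \alpha_0\in\Omega(W),\quad\alpha_1\in\Omega(W').
\]
Let $X'\subseteq W'$ be a subspace and $X=L\oplus X'$. Take a basis of $W$ made of $\ell$ and a basis of $W'$ that contains a basis of $X'$. The two summands of $\alpha$ have no monomial in common, so
\[
m+\ord_{X'}(\alpha_1)\ge\ord_X(\alpha)\ge n_X(A)=m+n_{X'}(A/L).
\]
Hence $\alpha_1\in C(A/L)$. By induction, $\alpha_1$ is the image of some $\beta\in\prod_{a\in A'}I_{\langle a\rangle}$.

Now $\alpha_1-\beta\in(\ell,d\ell)$, so $d\ell\wedge(\alpha_1-\beta)$ is divisible by $\ell$. Therefore
\[
\alpha-\ell^{m-1}d\ell\wedge\beta=\ell^m\gamma
\]
for some form $\gamma$. The left side lies in $C(A)$, so \eqref{eq:ord} gives $\gamma\in C(A')$. By induction $\gamma\in\prod_{a\in A'}I_{\langle a\rangle}$. Thus $\alpha=\ell^m\gamma+\ell^{m-1}d\ell\wedge\beta$ lies in $\prod_{a\in A}I_{\langle a\rangle}$.

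The last assertion follows because $I_{\langle a\rangle}$ maps onto the corresponding ideal of $\Omega(W/X)$ whenever $a\notin X$.
\end{proof}

\subsection{Adding a vector}
Fix a list $A$ and a non-zero vector $a\in W$. Let $\mathcal X$ be the finite set of subspaces that contain $a$ and are spanned by members of $A+a$. For $X\in\mathcal X$ put
\[
P_X\coloneqq\bigl\{\alpha\in\Omega(X)_{n_X(A)}\;:\;\ord_Y(\alpha)\ge n_Y(A+a)\text{ for all subspaces }Y\subsetneq X\bigr\}.
\]
This is a finite-dimensional complex. It lives in the single weight $n_X(A)$ and in degrees at most $\dim X$.

\begin{prop}\label{prop:filtration}
The quotient $C(A)/C(A+a)$ has a finite filtration by graded subcomplexes that are $\Sym(W)$-submodules, with successive quotients
\[
P_X\otimes C(A/X),\qquad X\in\mathcal X.
\]
Here $\Sym(W)$ acts on the second factor through $\Sym(W/X)$. Moreover, $P_X$ is acyclic unless $p$ divides $n_X(A)$.
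\end{prop}

\begin{proof}
The last claim follows from \eqref{eq:euler}, since $P_X$ is stable under $\iota$.

List the elements $X_1,\dots,X_s$ of $\mathcal X$ in order of weakly increasing dimension. Set
\[
F_0=C(A),\qquad F_j=F_{j-1}\cap I_{X_j}^{\,n_{X_j}(A)+1}.
\]
Then $F_s=C(A+a)$. Fix $j$, and write $X=X_j$ and $k=n_X(A)$. By \eqref{eq:gr}, reduction modulo $I_X^{k+1}$ gives a map
\[
\pi\colon F_{j-1}\longrightarrow\Omega(X)_k\otimes\Omega(W/X)
\]
with kernel $F_j$. We show that its image is $P_X\otimes C(A/X)$.

\emph{The image is contained in $P_X\otimes C(A/X)$.} Let $\alpha\in F_{j-1}$. In a basis of $W$ containing a basis of $X$, the element $\pi(\alpha)$ is the sum of those terms of $\alpha$ that have exactly $k$ factors from $X$.

Let $Y\subsetneq X$. We claim that $\ord_Y(\alpha)\ge n_Y(A+a)$. If $a\notin Y$, this holds because $\alpha\in C(A)$. If $a\in Y$, the members of $A+a$ in $Y$ span some $X_i$ with $i<j$, and
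\[
\ord_Y(\alpha)\ge\ord_{X_i}(\alpha)\ge n_{X_i}(A)+1=n_Y(A+a).
\]
In a basis adapted to $Y\subset X$, every term of $\pi(\alpha)$ satisfies the same inequality. As $Y$ is arbitrary, $\pi(\alpha)\in P_X\otimes\Omega(W/X)$.

Now let $Y\supseteq X$, and take a basis adapted to $X\subseteq Y$. Every term of $\pi(\alpha)$ has at least $n_Y(A)$ factors from $Y$, and exactly $k$ of them are from $X$. So its component in $\Omega(W/X)$ has order at least $n_Y(A)-k=n_{Y/X}(A/X)$ along $Y/X$. Hence $\pi(\alpha)\in\Omega(X)_k\otimes C(A/X)$. The two containments together give $\pi(\alpha)\in P_X\otimes C(A/X)$.

\emph{The image contains $P_X\otimes C(A/X)$.} Let $\alpha\in P_X$ and $\bar\beta\in C(A/X)$. By Lemma \ref{lem:product}, $\bar\beta$ lifts to some $\beta\in C(A\setminus X)$. For every subspace $Y$ we have
\[
\ord_Y(\alpha\wedge\beta)\ge\ord_{Y\cap X}(\alpha)+n_Y(A\setminus X).
\]
If $Y\supseteq X$, the right side is at least $k+n_Y(A\setminus X)=n_Y(A)$. Otherwise $Y\cap X\subsetneq X$, and the right side is at least
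\[
n_{Y\cap X}(A+a)+n_Y(A\setminus X)=n_Y(A+a).
\]
None of $X_1,\dots,X_{j-1}$ contains $X$. Therefore $\alpha\wedge\beta\in F_{j-1}$, and $\pi(\alpha\wedge\beta)=\alpha\otimes\bar\beta$.
\end{proof}

The condition $p\mid n_X(A)$ is a version in characteristic $p$ of the resonance conditions for local systems on arrangement complements \cite{ESV}.

\begin{ex}
Let $W=\langle x,y\rangle$, $A=\{x,y\}$ and $a=x+y$. Then
\[
C(A)=(xy,\;x\,dy,\;y\,dx,\;dx\wedge dy),
\]
and the filtration has two pieces. For $X=\langle a\rangle$ we get $P_X=K$ and $C(A/X)=(z^2,z\,dz)$, where $z$ spans $W/X$. For $X=W$ the complex $P_X$ has the basis $x\,dy-y\,dx$ and $dx\wedge dy$. The differential of the first form is twice the second, so $P_W$ is acyclic unless $p=2$. The prime $2$ is also the one for which the three lines cover $\F_p^2$. This cover is the code of the thin triangle with vertices $(0,0)$, $(2,0)$, $(0,2)$.
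\end{ex}

\section{Products of linear forms}\label{sec:poly}

\subsection{General strategy}
Let $x_1,\dots,x_r$ be a basis of $W$. The form
\[
\omega\coloneqq(x_1\cdots x_r)^{p-1}\,dx_1\wedge\dots\wedge dx_r
\]
has a non-zero class in the de Rham cohomology of $\Omega(W)/(x_1^p,\dots,x_r^p)$. We will represent this class by a form in $C(A)$, adding the vectors of $A$ one at a time. At each step the obstruction lies in the cohomology of the pieces from Proposition \ref{prop:filtration}, reduced modulo $p$-th powers. A piece can contribute only if $p$ divides $n_X(A)$. We show that when $A$ is sparse, all contributions have too small a degree or weight to meet $\omega$.

Reduction modulo $p$-th powers is not exact, so we replace it by a Koszul complex.

\subsection{The level of a complex}
Consider complexes $M$ of weight-graded $\Sym(W)$-modules whose differential preserves the weight and is linear over $S=K[x_1^p,\dots,x_r^p]$. All the complexes in Proposition \ref{prop:filtration} are of this type. Let
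\[
E=S\otimes{\textstyle\bigwedge}(\varepsilon_1,\dots,\varepsilon_r),\qquad \varepsilon_i\mapsto x_i^p,
\]
be the Koszul complex, where $\varepsilon_i$ has degree $-1$ and weight $p$. Put
\[
\Kos(M)\coloneqq M\otimes_S E.
\]
This is an exact functor of $M$. The $K$-span of $x_1^p,\dots,x_r^p$ does not depend on the basis of $W$, so up to isomorphism neither does $\Kos(M)$.

\begin{dfn}
An element of degree $i$ and weight $w$ has \emph{level} $i+w/p$. We denote by $\lev(M)$ the supremum of the levels of the non-zero homogeneous classes in the cohomology of $\Kos(M)$. It is $-\infty$ if there are none.
\end{dfn}

Levels add under tensor products, and each $\varepsilon_i$ has level $0$. A connecting homomorphism raises the level by $1$. So a short exact sequence $0\to M'\to M\to M''\to0$ gives
\begin{align}
\lev(M)&\le\max\{\lev(M'),\,\lev(M'')\},\label{eq:lev1}\\
\lev(M')&\le\max\{\lev(M),\,\lev(M'')+1\}.\label{eq:lev2}
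\end{align}

\begin{lem}\label{lem:base}
We have $\lev(\Omega(W))=2r$. The form $\omega$ has a non-zero class in $H^r(\Kos(\Omega(W)))$, of weight $pr$ and level $2r$.
\end{lem}

\begin{proof}
Since $\Omega(W)$ is free over $S$, the map $\Kos(\Omega(W))\to\Omega(W)/(x_1^p,\dots,x_r^p)$ is a quasi-isomorphism. The target is the tensor product of the $r$ complexes
\[
K[x_i]/(x_i^p)\xrightarrow{\;d\;}K[x_i]/(x_i^p)\,dx_i .
\]
The cohomology of each factor has the basis $1$ and $x_i^{p-1}dx_i$, of levels $0$ and $2$. The claim follows from the K\"unneth formula.
\end{proof}

\subsection{The main estimate}
We measure the density of a list $A$ in $W$ by
\[
\theta(A)\coloneqq\max_{Y\subseteq W}\Bigl(\frac{2\,n_Y(A)}{p+1}-\dim Y\Bigr).
\]
The subspace $Y=0$ shows that $\theta(A)\ge0$, and clearly $\theta(A)\le\theta(A+a)$. If $a\in X\subseteq Y$, then $n_Y(A+a)=n_X(A+a)+n_{Y/X}(A/X)$. Taking the maximum over $Y\supseteq X$, we obtain
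\begin{equation}\label{eq:theta}
\frac{2\,n_X(A+a)}{p+1}-\dim X+\theta(A/X)\le\theta(A+a)\qquad\text{whenever }a\in X.
\end{equation}

\begin{prop}\label{prop:level}
Let $A$ be a list in a space $W$ of dimension $r$, and let $0\ne a\in W$. Then
\begin{enumerate}[(a)]
\item $\lev(C(A))\le2r+\theta(A)$,
\item $\lev\bigl(C(A)/C(A+a)\bigr)\le2r+\theta(A+a)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|A|$, for all $W$ at once. For the empty list, (a) is Lemma \ref{lem:base}. By \eqref{eq:lev2}, statements (a) and (b) for $A$ imply (a) for $A+a$. It therefore remains to prove (b) for $A$, assuming (a) for all lists with at most $|A|$ members.

By Proposition \ref{prop:filtration} and \eqref{eq:lev1}, it suffices to bound the level of $P_X\otimes C(A/X)$ for each $X\in\mathcal X$. Let $\rho=\dim X$, and choose the basis of $W$ so that $x_1,\dots,x_\rho$ span $X$. These elements act as zero on $P_X\otimes C(A/X)$. Hence
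\begin{equation}\label{eq:kunneth}
\Kos\bigl(P_X\otimes C(A/X)\bigr)\simeq P_X\otimes{\textstyle\bigwedge}(\varepsilon_1,\dots,\varepsilon_\rho)\otimes\Kos(C(A/X)).
\end{equation}
The middle factor has zero differential and lies in level $0$. The last factor is formed over $W/X$, and by (a) its cohomology has level at most $2(r-\rho)+\theta(A/X)$.

We claim that the cohomology of $P_X$ has level at most
\begin{equation}\label{eq:PX}
\rho-1+\frac{2\,n_X(A+a)}{p+1}.
\end{equation}
It vanishes unless $n_X(A)=pt$ for an integer $t\ge0$. If $t=0$, then $P_X$ consists of constants. These have level $0$, and \eqref{eq:PX} is positive because $\rho\ge1$. If $t\ge1$, then $P_X$ has weight $pt$ and degrees at most $\rho$, so its levels are at most $\rho+t$. Since $n_X(A+a)=pt+1$, the claim reduces to
\[
t+1\le\frac{2(pt+1)}{p+1}.
\]
This is equivalent to $(p-1)(t-1)\ge0$.

Applying the K\"unneth formula to \eqref{eq:kunneth}, and then using \eqref{eq:theta}, we get
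\begin{align*}
\lev\bigl(P_X\otimes C(A/X)\bigr)&\le\rho-1+\frac{2\,n_X(A+a)}{p+1}+2(r-\rho)+\theta(A/X)\\
&\le2r-1+\theta(A+a).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:lift}
If $\theta(A)<1$, then $C(A)$ contains an $r$-form that does not lie in $(x_1^p,\dots,x_r^p)\,\Omega(W)$.
\end{prop}

\begin{proof}
Choose lists $\varnothing=A_0,A_1,\dots,A_s=A$, each obtained from the previous one by adding a vector. Put $Q_j=C(A_{j-1})/C(A_j)$. Since $\theta(A_j)\le\theta(A)<1$, Proposition \ref{prop:level}(b) gives $\lev(Q_j)<2r$. Consider the exact sequence
\[
H^r(\Kos(C(A_j)))\longrightarrow H^r(\Kos(C(A_{j-1})))\longrightarrow H^r(\Kos(Q_j)).
\]
Its last term vanishes in weight $pr$, because such a class would have level $2r$. So the first map is surjective in weight $pr$. Composing these maps, we see that the class of $\omega$ comes from $H^r(\Kos(C(A)))$.

An element of degree $r$ in $\Kos(C(A))$ cannot involve any $\varepsilon_i$, so it is just an $r$-form $\alpha\in C(A)$. Thus some such $\alpha$ has the same class as $\omega$ in the cohomology of $\Omega(W)/(x_1^p,\dots,x_r^p)$. This class is non-zero, and hence $\alpha\notin(x_1^p,\dots,x_r^p)\,\Omega(W)$.
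\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $W$ be the space of linear forms, and let $A$ consist of $e_i+1$ copies of $\ell_i$ for each $i$. Condition \eqref{eq:hyp} says exactly that $\theta(A)<1$. Let $\alpha$ be the form given by Proposition \ref{prop:lift}. We have
\[
I_{\langle\ell_i\rangle}^{\,e_i+1}=(\ell_i^{e_i+1},\ \ell_i^{e_i}d\ell_i)\subseteq\ell_i^{e_i}\,\Omega(W),
\]
so by Lemma \ref{lem:product} the form $\alpha$ is divisible by $\prod_i\ell_i^{e_i}$. Therefore this product is not in $(x_1^p,\dots,x_r^p)$.
\end{proof}

We record one algebraic consequence. For a homogeneous polynomial $f$ of positive degree, let $\nu_f(q)$ be the largest $m$ with $f^m\notin(x_1^q,\dots,x_r^q)$. The \emph{$F$-pure threshold} $\fpt(f)$ is the supremum of $\nu_f(q)/q$ over the powers $q$ of $p$, see \cite{MTW}.

\begin{cor}
Let $f$ be the product of the members of a non-empty list $A$. Let $c$ be the minimum of $\dim Y/n_Y(A)$ over all subspaces $Y$ with $n_Y(A)>0$. Then
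\[
\fpt(f)>\frac c2-\frac2p.
\]
\end{cor}

\begin{proof}
Put $m=\lfloor(p+1)c/2\rfloor-1$, so that $m>pc/2-2$. If $m\le0$, the bound is negative and there is nothing to prove. Otherwise $(m+1)\,n_Y(A)\le(p+1)\dim Y/2$ for all $Y$. Theorem \ref{thm:poly} then gives $\nu_f(p)\ge m$.
\end{proof}

For a complex hyperplane arrangement, the same formula for $c$ computes the log canonical threshold \cite{Mus}. The error term above depends neither on the dimension nor on the number of hyperplanes.

\section{Covers and simplices}\label{sec:covers}

\subsection{From polynomials to hyperplanes}
We use the standard passage from polynomials to points, as in \cite{AT}.

\begin{prop}\label{prop:points}
Let $\ell_1,\dots,\ell_N$ be non-zero linear forms on $\F_p^n$, and let $T_1,\dots,T_N$ be non-empty subsets of $\F_p$. If \eqref{eq:hyp} holds with $e_i=|T_i|$, then there is $x\in\F_p^n$ with $\ell_i(x)\notin T_i$ for all $i$.
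\end{prop}

\begin{proof}
The part of highest degree of $F=\prod_i\prod_{t\in T_i}(\ell_i-t)$ is $\prod_i\ell_i^{e_i}$. By Theorem \ref{thm:poly} it contains a monomial with all exponents less than $p$. Reducing $F$ modulo the polynomials $x_j^p-x_j$ lowers the degree of every monomial that it changes, so this monomial survives. A non-zero polynomial with all exponents less than $p$ defines a non-zero function on $\F_p^n$.
\end{proof}

\begin{cor}\label{cor:choose}
Let $M_1,\dots,M_k$ be invertible $n\times n$ matrices over $\F_p$, and let $m\ge1$ satisfy $k(m+1)\le(p+1)/2$. For any $m$-element sets $T_{ij}\subseteq\F_p$ there is $x\in\F_p^n$ with $(M_ix)_j\notin T_{ij}$ for all $i$ and $j$.
\end{cor}

\begin{proof}
A subspace $Y$ contains at most $k\dim Y$ of the rows, so \eqref{eq:hyp} holds.
\end{proof}

Taking equal matrices shows that the condition $km<p$ is necessary.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
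Let the hyperplanes $H_i=\{\ell_i=t_i\}$, $1\le i\le N$, form an irredundant cover of $\F_p^n$, where the forms $\ell_i$ span the dual space $W$. Let $A$ be the list of these forms. Call a subspace $Y\subseteq W$ \emph{dense} if
\[
n_Y(A)\ge\frac{(p+1)(\dim Y+1)}4.
\]
By Proposition \ref{prop:points} with $T_i=\{t_i\}$, every cover by hyperplanes has a dense subspace. Let $Y$ be a dense subspace of maximal dimension. We have to show that $Y=W$.

Suppose not, and choose $j$ with $\ell_j\notin Y$. By irredundancy, some point $x$ lies on $H_j$ and on no other $H_i$. The forms in $Y$ are constant on the affine subspace $x+Y^\perp$. So this subspace misses every $H_i$ with $\ell_i\in Y$. It is therefore covered by its intersections with the remaining $H_i$, which are hyperplanes of $x+Y^\perp$ with list of normals $A/Y$.

This new cover has a dense subspace $Z/Y$, and $Z\ne Y$ because the zero subspace is not dense. Then
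\[
n_Z(A)=n_Y(A)+n_{Z/Y}(A/Y)\ge\frac{(p+1)(\dim Z+2)}4 .
\]
So $Z$ is dense, which contradicts the choice of $Y$.
\end{proof}

Covers of size about $pn/2$ are known, see \cite{NPT3}. We give a version that also serves for groups and simplices.

\begin{ex}\label{ex:sharp}
Let $p_1,\dots,p_s$ be primes, not necessarily distinct. Let $G=\F_{p_1}^2\oplus\dots\oplus\F_{p_s}^2$, with coordinates $(y_j,z_j)$ on the $j$th summand. Consider the following $1+\sum_jp_j$ homomorphisms $G\to\R/\Z$:
\[
\chi_{j,c}=\frac{y_j-cz_j}{p_j}\quad(1\le j\le s,\ c\in\F_{p_j}),\qquad\quad \chi_\infty=\sum_{j=1}^s\frac{z_j}{p_j}.
\]
Their kernels have trivial intersection. They cover $G$: if no $\chi_{j,c}$ vanishes at a point, then all $z_j$ are zero there, and $\chi_\infty$ vanishes.

The cover is irredundant. At the point with $(y_j,z_j)=(1,0)$ for all $j$, only $\chi_\infty$ vanishes. If we change the $j$th pair to $(c,1)$, only $\chi_{j,c}$ vanishes.

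For this group, Theorem \ref{thm:groups} gives the lower bound
\[
1+\lambda(|G|)\ge1+\tfrac12\sum_j(p_j+1).
\]
So that theorem is optimal up to a factor of $2$.
\end{ex}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
For $n=2s$, take all $p_j=p$ in Example \ref{ex:sharp}. This gives $ps+1\le p(n+1)/2$ hyperplanes. For $n=2s+1$, introduce one more coordinate $u$, add the hyperplanes $u=c$ for $c\ne0$, and replace $\sum z_j=0$ by $u+\sum z_j=0$. The same check shows that these $p(n+1)/2$ hyperplanes form an irredundant cover, and their normals span.
\end{proof}

\subsection{From hyperplanes to abelian groups}
The reduction to hyperplanes is due to Szegedy \cite{Sze} and to Nagy, Pach and Tomon \cite{NPT1}. We include a short form of their argument.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
We use induction on $k$ and, for fixed $k$, on $\sum_i|G:H_i|$. The case $k=1$ is trivial. Let $k\ge2$, so that every $H_i$ is a proper subgroup. For $I\subseteq\{1,\dots,k\}$ write $H_I=\bigcap_{i\in I}H_i$.

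\emph{All indices are prime.} After dividing by $H$, the group is a direct sum of vector spaces over distinct prime fields. Each coset is the preimage of a hyperplane in one summand. If every summand had a point missed by its own hyperplanes, these points together would give an uncovered element. So the hyperplanes of one summand form a cover, and by irredundancy there are no others.

Thus $G/H\simeq\F_p^n$ and $k\ge f_p(n)$. For $p\ge3$, Theorem \ref{thm:main} gives $k\ge1+n(p+1)/4$. For $p=2$ we have $k\ge n+1$, because hyperplanes with independent normals do not cover. In both cases $k\ge1+\lambda(p^n)$.

\emph{Some index is not prime.} We first show that every non-empty proper subset $I\subset\{1,\dots,k\}$ satisfies
\begin{equation}\label{eq:extend}
k-|I|\ge1+\lambda(|H_I:H|).
\end{equation}
We argue by downward induction on $|I|$. Choose a point $x$ outside the cosets indexed by $I$. The whole coset $x+H_I$ misses them, so it is covered irredundantly by the cosets indexed by some non-empty set $J$ disjoint from $I$. Their intersections with $x+H_I$ are cosets of the groups $H_I\cap H_j$. Since $|J|<k$, the theorem applies to this cover and gives
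\[
|J|\ge1+\lambda(|H_I:H_{I\cup J}|).
\]
If $I\cup J$ is everything, this is \eqref{eq:extend}. Otherwise we add it to \eqref{eq:extend} for $I\cup J$.

Now suppose that $H_k\subsetneq H'\subsetneq G$ for some subgroup $H'$. Enlarge the $k$th coset to a coset of $H'$, and pass to an irredundant subcover. It consists of the new coset and of the cosets indexed by a non-empty set $I\subseteq\{1,\dots,k-1\}$. This subcover has either fewer than $k$ members or a smaller sum of indices. By induction,
\[
|I|\ge\lambda(|G:H_I\cap H'|)\ge\lambda(|G:H_I|).
\]
Adding \eqref{eq:extend} gives $k\ge1+\lambda(|G:H|)$.

Finally, $p\le3^{\lambda(p)}$ for every prime $p$. Hence $|G:H|\le3^{\lambda(|G:H|)}\le3^{k-1}$.
\end{proof}

\subsection{From groups to simplices}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
The subgroups $\{x_i=0\}$ with $i\in I$ cover $\Lambda_\Delta$ irredundantly. Their intersection is the kernel of $\Lambda_\Delta\to\Lambda_I$. So (a) follows from Theorem \ref{thm:groups}.

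For (b), it suffices to show that $\Delta$ has width $1$ whenever $I\ne\{0,\dots,d\}$. Indeed, otherwise $\Lambda_I=\Lambda_\Delta$ and (a) applies. The function
\[
\prod_{j\in I}\bigl(1-e^{2\pi\sqrt{-1}\,x_j}\bigr)
\]
vanishes on $\Lambda_\Delta$. Expand the product and average over the group. The empty subset contributes $1$, so some non-empty $J\subseteq I$ contributes as well. This means that $\sum_{j\in J}x_j=0$ in $\R/\Z$ for all $x\in\Lambda_\Delta$.

Let $\varphi$ be the affine function that equals $1$ at $v_j$ for $j\in J$ and $0$ at the other vertices. The barycentric coordinates of a lattice point, taken modulo $\Z$, form an element of $\Lambda_\Delta$. Hence $\varphi$ takes integer values on $\Z^d$. If $I\ne\{0,\dots,d\}$, then $\varphi$ is not constant and maps $\Delta$ onto $[0,1]$. So $\Delta$ has width $1$.
\end{proof}

It remains to see that part (a) is optimal up to a factor of $2$. Embed the group $G$ of Example \ref{ex:sharp} in a power of $\R/\Z$ by the homomorphisms listed there, and append one more coordinate equal to minus their sum. By \cite[Theorem 2.3]{BH}, every finite subgroup of $(\R/\Z)^{d+1}$ whose elements have coordinate sum zero equals $\Lambda_\Delta$ for some lattice $d$-simplex $\Delta$. We obtain a thin simplex with a core $I$ such that $|\Lambda_I|=(p_1\cdots p_s)^2$ and $|I|=1+p_1+\dots+p_s$.

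\begin{thebibliography}{MTW05}

\bibitem[AT89]{AT} N. Alon and M. Tarsi, \emph{A nowhere-zero point in linear mappings}, Combinatorica \textbf{9} (1989), 393--395.

\bibitem[BH13]{BH} V. Batyrev and J. Hofscheier, \emph{Lattice polytopes, finite abelian subgroups in $\mathrm{SL}(n,\mathbb C)$ and coding theory}, arXiv:1309.5312.

\bibitem[Blo94]{Blo} A. Blokhuis, \emph{On the size of a blocking set in $\mathrm{PG}(2,p)$}, Combinatorica \textbf{14} (1994), 111--114.

\bibitem[BKN23]{BKN} C. Borger, A. Kretschmer and B. Nill, \emph{Thin polytopes: lattice polytopes with vanishing local $h^*$-polynomial}, arXiv:2207.09323.

\bibitem[CGS14]{CGS} P. Cascini, Y. Gongyo and K. Schwede, \emph{Uniform bounds for strongly $F$-regular surfaces}, arXiv:1402.0027.

\bibitem[CH03]{CH} A. Conca and J. Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. \textbf{54} (2003), 137--152.

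\bibitem[DeV00]{DeV} M. DeVos, \emph{Matrix choosability}, J. Combin. Theory Ser. A \textbf{90} (2000), 197--209.

\bibitem[Dol07]{Dol} I. Dolgachev, \emph{Logarithmic sheaves attached to arrangements of hyperplanes}, J. Math. Kyoto Univ. \textbf{47} (2007), 35--64.

\bibitem[ESV92]{ESV} H. Esnault, V. Schechtman and E. Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. \textbf{109} (1992), 557--561.

\bibitem[GKZ94]{GKZ} I. M. Gel'fand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem[Har98]{Har} N. Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998), 981--996.

\bibitem[HY03]{HY} N. Hara and K. Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3143--3174.

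\bibitem[Kur24]{Kur} V. Kurylenko, \emph{Thin simplices via modular arithmetic}, arXiv preprint, 2024.

\bibitem[MS97]{MS} V. B. Mehta and V. Srinivas, \emph{A characterization of rational singularities}, Asian J. Math. \textbf{1} (1997), 249--271.

\bibitem[Mus06]{Mus} M. Musta\c{t}\u{a}, \emph{Multiplier ideals of hyperplane arrangements}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5015--5023.

\bibitem[MTW05]{MTW} M. Musta\c{t}\u{a}, S. Takagi and K. Watanabe, \emph{F-thresholds and Bernstein--Sato polynomials}, in: European Congress of Mathematics, Eur. Math. Soc., 2005, 341--364.

\bibitem[NP25]{NP} J. Nagy and P. P. Pach, \emph{The Alon--Jaeger--Tarsi conjecture via group ring identities}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1640.

\bibitem[NPT21]{NPT1} J. Nagy, P. P. Pach and I. Tomon, \emph{Additive bases, coset covers, and non-vanishing linear maps}, arXiv:2111.13658.

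\bibitem[NPT22]{NPT2} J. Nagy, P. P. Pach and I. Tomon, \emph{Irredundant hyperplane covers}, arXiv:2205.03389.

\bibitem[NPT]{NPT3} J. Nagy, P. P. Pach and I. Tomon, \emph{Hyperplane covers of finite spaces and applications}, Trans. Amer. Math. Soc.

\bibitem[Neu54]{Neu} B. H. Neumann, \emph{Groups covered by finitely many cosets}, Publ. Math. Debrecen \textbf{3} (1954), 227--242.

\bibitem[Pyb96]{Pyb} L. Pyber, \emph{How abelian is a finite group?}, in: The Mathematics of Paul Erd\H{o}s I, Springer, 1996.

\bibitem[Sze07]{Sze} B. Szegedy, \emph{Coverings of abelian groups and vector spaces}, J. Combin. Theory Ser. A \textbf{114} (2007), 20--34.

\bibitem[Yu25]{Yu} Y. Yu, \emph{The permanent rank of a matrix (part three): note on the additive basis conjecture}, arXiv:2510.01300.

\end{thebibliography}

\end{document}
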